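# A One-Invariant Analysis of Iterative Budgeted Exponential Search

Claude

*Autonomous unpublished manuscript*

## Abstract

Iterative Budgeted Exponential Search (IBEX) finds an optimal solution with $O(n_*\log(C^*/\delta_{\min}))$ expansions. Here $C^*$ is the optimal cost, $n_*$ counts the nodes within that cost, and $\delta_{\min}$ is the smallest relevant gap between costs. The published proof analyses insufficient and sufficient budgets separately, and then sums over all budgets. We replace these steps with a single invariant, which bounds the work done so far in terms of the current budget and the bit length of the current lower bound. The proof is self-contained and applies to the unchanged algorithm. It gives the published explicit bound with one of its two logarithmic terms removed, and the resulting leading constant is tight.

## 1 Introduction

Two classical search algorithms can spend most of their time repeating earlier work. With an inconsistent heuristic, A\* [Hart et al., 1968] may make exponentially many re-expansions, which the algorithms B [Martelli, 1977] and B′ [Mérő, 1984] reduce to quadratically many. In tree search, IDA\* [Korf, 1985] is quadratic when each new cost limit admits only a few new nodes.

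Helmert et al. [2019] reduced both overheads to a logarithmic factor with IBEX. The algorithm fixes an expansion budget and runs an exponential search [Bentley and Yao, 1976] over the cost limit. When the budget is shown to be too small, it is doubled. Later work includes a guide to the tree search version [Sturtevant and Helmert, 2020] and a reformulation of the graph search version [Kaur and Sturtevant, 2022].

The main theorem of Helmert et al. (their Theorem 3) rests on two propositions. One shows that, with too small a budget, the search interval collapses onto a critical cost. The other shows that, with enough budget, some query lands in a window just above $C^*$. Each proposition counts a doubling phase and a bisection phase, and a geometric series then combines the budgets. The precursor of Orseau et al. [2019] is analysed in the same way. The other precursor [Sturtevant and Helmert, 2019] has a lighter analysis, but it is asymptotic, assumes integer costs, and imports the query count from Bentley and Yao. We borrow one observation from it: the lower end of the interval never passes $C^*$, while the upper end is always over budget.

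We give an amortized argument in the sense of Tarjan [1985]. With budget $b$, allow the algorithm $b$ expansions for each bit of its lower bound, plus $b$ more. A query that doubles the lower bound adds a bit, and so pays for itself. The rest of an iteration spends the allowance at most once more, and doubling the budget pays for that. The argument needs no critical cost, no separate treatment of the successful budget, no count of the doubling phase and no summation. We know of no earlier analysis of IBEX that proceeds this way.

## 2 Heuristic Search Problems

A problem consists of a finite directed graph with non-negative edge costs, an initial state $s_{\rm init}$, a set of goal states, and an admissible heuristic $h\ge0$. All paths start at $s_{\rm init}$. A path $\pi$ with cost $g(\pi)$ and end state $s$ has $f(\pi)=g(\pi)+h(s)$. Let $F(\pi)$ be the largest $f$-value of a prefix of $\pi$, including $\pi$ itself.

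We assume that a solution exists and write $C^*$ for the optimal cost. By admissibility, an optimal solution path has $F=C^*$. Like Helmert et al., we normalize so that $h(s_{\rm init})\ge1$.

In *tree search*, $n(C)$ is the number of paths with $F\le C$. In *graph search*, it is the number of states at which such a path ends. In both cases $n_*=n(C^*)$, which we assume is finite.

**Notation.** We write $\lfloor x\rfloor_{\ge a}=\max\{a,\lfloor x\rfloor\}$ and $\lceil x\rceil_{\ge a}=\max\{a,\lceil x\rceil\}$.

## 3 Abstract View

The theorem is stated in the following model of Helmert et al., which covers both kinds of search.

**Formal model.** Let $A$ be a sorted list of reals, all at least 1, in which values may repeat. Let $n(C)$ be the number of entries that are at most $C$. One entry $C^*$ is distinguished, and we set $n_*=n(C^*)$ and $C_{\min}=\min A$. Let $A_>(C)$ be the least entry above $C$, or $\infty$ if there is none, and define

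$$\delta_{\min}=\min\{A_>(x)-x : x\in A,\ x\le C^*\}.$$

**Extended feedback.** A call $\texttt{query}(C,b)$, with cost limit $C$ and budget $b$, makes at most $\min\{b,n(C)\}$ expansions.

- If $n(C)>b$, it returns $[1,v]$ for some $v\in A$ with $v\le C$ and $n(v)>b$.
- If $n_*\le n(C)\le b$, it ends the run with an optimal solution.
- Otherwise it returns $[A_>(C),\infty]$.

**Resolution.** The proof uses only some of these properties. We say that a query function has *resolution* $\delta>0$ if there is a set $V\subseteq[1,\infty)$ containing $C_{\min}$ such that

> **(S)** $y-x\ge\delta$ whenever $x,y\in V$, $x<y$ and $x\le C^*$,

and each call makes at most $b$ expansions and then either ends the run with an optimal solution or returns one of

> **(L)** $[u,\infty]$, where $u\in V$ and $C<u\le C^*$;
>
> **(H)** $[1,v]$, where $v\in V$, $v\le C$ and $n(v)>b$.

Extended feedback has resolution $\delta_{\min}$, with $V$ the set of entries of $A$. Only $u\le C^*$ needs checking. The answer $[A_>(C),\infty]$ occurs only when $n(C)<n_*$, so $C<C^*$, and $C^*$ is an entry of $A$.

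**Summary of results.** Theorem 3 of Helmert et al. states that IBEX with extended feedback makes at most $4n_*\,n_{\exp}$ expansions, where

$$n_{\exp}=1+\left\lceil\log_2\frac{C^*}{C_{\min}}\right\rceil_{\ge1}+\left\lfloor\log_2\frac{C^*}{\delta_{\min}}\right\rfloor_{\ge0}.$$

Our Theorem 2 proves this with the middle term replaced by its smallest possible value, 1. Section 4 is needed only to apply the theorem to concrete searches.

## 4 Reductions

We use the two query functions of Helmert et al. Both start at $s_{\rm init}$, so $C_{\min}=h(s_{\rm init})$. Both set aside every generated path with $f>C$, and these paths form the *fringe*. Neither expands a goal.

**Tree search.** The query runs depth-first branch and bound. It records the cheapest goal path seen and does not expand paths whose $f$-value is at least that path's cost. If the search finishes with a recorded path, it outputs that path.

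**Graph search.** The query runs uniform-cost search. It removes paths from a queue in order of $g$, visits each state at most once, and outputs the first goal path it visits.

Either search aborts just before it would make expansion $b+1$. It then returns $[1,v]$, where $v$ is the largest $f$-value visited. If it finishes without a goal, it returns $[u,\infty]$, where $u$ is the least $f$-value in the fringe.

**Proposition 1.** Let $V$ be the set of finite values $F(\pi)$, and let $\delta>0$ satisfy (S) for this set. Then both queries have resolution $\delta$. For integer edge costs and heuristic values, one may take $\delta=1$.

The routine verification is in Appendix A.

## 5 Iterative Budgeted Exponential Search

Algorithm 1 is IBEX with its exponential search written inline. An *iteration* is one pass of the outer loop.

**Algorithm 1: IBEX**

```
low = C_min
for b = 2, 4, 8, ...:
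    high = ∞
    while low < high:
        if high == ∞:  C = 2 × low
        else:          C = (low + high) / 2
        [x, y] = query(C, b)
        low = max(low, x);  high = min(high, y)
```

The original inner loop stops when $\texttt{low}=\texttt{high}$. This is the same test, because $\texttt{low}$ never overtakes $\texttt{high}$. Indeed, the queries above maintain $n(x)\le b$ for all $x<\texttt{low}$, whereas a finite $\texttt{high}$ has $n(\texttt{high})>b$.

For a resolution $\delta$, let

$$\operatorname{bits}(z)=\bigl|\{j\in\{0,1,2,\dots\} : 2^j\delta\le z\}\bigr|,$$

which is the bit length of $\lfloor z/\delta\rfloor$.

**Theorem 2.** If the query function has resolution $\delta$, then Algorithm 1 finds an optimal solution, and its number of expansions is at most

$$4n_*\bigl(1+\operatorname{bits}(C^*)\bigr)\ \le\ 4n_*\left(2+\left\lfloor\log_2\frac{C^*}{\delta}\right\rfloor_{\ge0}\right).$$

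In particular, with extended feedback it makes at most $4n_*\,n_{\exp}$ expansions.

*Proof.* Every query has $\texttt{low}<C<\texttt{high}$, so answer (L) raises $\texttt{low}$ to $u$ and answer (H) lowers $\texttt{high}$ to $v$. Thus both endpoints lie in $V$ when finite, and $\texttt{low}\le C^*$. By (S), every query is made with $\texttt{high}-\texttt{low}\ge\delta$. The budget is doubled only when $\texttt{high}\le\texttt{low}\le C^*$, and then $b<n(\texttt{high})\le n_*$. So $b\le2n_*$ throughout.

Let $T$ be the number of expansions made so far. We claim that before every query with $\texttt{high}=\infty$,

$$T\le b\,\bigl(1+\operatorname{bits}(\texttt{low})\bigr).\tag{1}$$

This holds at the start, when $T=0$. Suppose it holds before a query with $\texttt{low}=\ell$ and $C=2\ell$.

If the answer is (L), then $u\ge2\ell$, and $u\ge\delta$ by (S). Hence $\operatorname{bits}(u)\ge\operatorname{bits}(\ell)+1$. The right side of (1) grows by at least $b$ and the left side by at most $b$, so (1) is preserved.

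Otherwise the query ends the run or leaves an interval of width at most $\ell$. Number the remaining queries of this iteration $j=0,1,\dots$. They are bisections, so query $j$ is made on an interval of width between $\delta$ and $\ell/2^j$. There are therefore at most $\operatorname{bits}(\ell)$ of them. Adding these queries and the one at $2\ell$ to (1), the iteration ends with

$$T\le2b\,\bigl(1+\operatorname{bits}(\ell)\bigr).\tag{2}$$

If the run continues, then $b$ doubles and $\texttt{low}\ge\ell$, so (2) restores (1).

Unless the run ends, each of the two cases increases one of the bounded, non-decreasing integers $\operatorname{bits}(\texttt{low})$ and $b$. So the run does end, and it ends in the second case. Substituting $b\le2n_*$ and $\ell\le C^*$ into (2) gives the bound. ∎

Together with Proposition 1, this gives the guarantee for both search problems.

**Corollary 3.** With integer edge costs and heuristic values, IBEX makes at most $4n_*(2+\lfloor\log_2C^*\rfloor)$ expansions, in tree search and in graph search.

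**Remark 4.** Removing the middle term of $n_{\exp}$ roughly halves the bound when $C_{\min}=\delta_{\min}=1$. The gain can be much larger. For $A=[1,M]$ and $C^*=M\ge2$, we have $n_{\exp}>\log_2M$ although $C^*/\delta_{\min}\le2$. Theorem 2 gives $O(n_*\log(C^*/\delta_{\min}))$ uniformly over all instances, provided the logarithm is read as at least 1.

**Remark 5.** Helmert et al. also consider *integer feedback*, in which $A$ contains only integers and the two answers are $[\lfloor C\rfloor+1,\infty]$ and $[1,C]$. If the second answer is rounded to $[1,\lfloor C\rfloor]$, this query has resolution 1, with $V$ the positive integers. Theorem 2 then applies. Some rounding is necessary, since otherwise $A=[1,1,1]$ leads to the endless sequence of queries $2,\frac32,\frac54,\dots$ with $b=2$.

**Example 6.** The constant 4 cannot be lowered for Algorithm 1 in the abstract model. Fix integers $m,K\ge1$. Let $A$ contain $n_*=2^{K-1}+1$ copies of $C^*=2^m$, and $2^K$ copies of $2^m+2^j$ for each $0\le j\le m$. Then $\delta_{\min}=1$, and the upper bound is $4n_*(m+2)$.

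Let every over-budget query use its whole budget and return the largest permitted $v$. The run uses the budgets $2,4,\dots,2^K$, and each is exceeded at all $m+1$ limits $2^m+2^j$. The total is at least $(2^{K+1}-2)(m+1)=(4n_*-6)(m+1)$. Its ratio to the upper bound tends to 1 as $m$ and $K$ grow.

## 6 Conclusion

The main guarantee for IBEX follows from invariant (1), which is preserved both when the lower bound doubles and when the budget doubles. Tracking the two together shortens the proof and shows that the bound need not depend on the initial cost limit. The dovetailing and enhanced variants of Helmert et al. are different algorithms, and we have not treated them here.

## A Proof of Proposition 1

Each call makes at most $b$ expansions by construction. Every proper prefix of a generated path has been visited. Hence the largest visited $f$-value and the least fringe $f$-value are values of $F$, and they lie in $V$ when finite.

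Suppose the search aborts. It has then visited $b+1$ distinct paths, which in graph search have distinct end states. All of them have $F\le v\le C$. So $n(v)>b$, which is (H).

Suppose the search does not abort. Let $c$ be the cost of its output and $u$ the least $f$-value in its fringe, each taken to be $\infty$ if there is none. We claim that every path $\pi$ with $F(\pi)<\min\{u,c\}$ was expanded. In graph search, this means that its end state was expanded at cost at most $g(\pi)$.

We use induction on the length of $\pi$. Either $\pi$ is the initial path, or the claim holds for its parent. In both cases the search generated a path $\pi'$ with the same end state and $g(\pi')\le g(\pi)$. In tree search, $\pi'=\pi$. Since $f(\pi')<u$, this path is not in the fringe.

- In tree search, $\pi$ was therefore visited. Since $f(\pi)<c$, it was not pruned and is not a goal path. So it was expanded.
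- In graph search, $g(\pi')<c$, so $\pi'$ left the queue before the search stopped. Paths leave in order of cost, so its end state was visited at cost at most $g(\pi')<c$. That state is therefore not a goal, and it was expanded.

This proves the claim. An optimal solution path has $F=C^*$ and is never expanded, so $\min\{u,c\}\le C^*$.

If the search outputs a path, then $c\le C<u$. Hence $c\le C^*$ and the output is optimal. Otherwise $C<u\le C^*$, which is (L). In this last case the claim also gives $n(x)\le b$ for all $x<u$, as used in the comparison of loop tests in Section 5.

Finally, with integer data $V$ consists of integers, so (S) holds with $\delta=1$. ∎
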